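\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PPA}{\textup{\textsf{PPA}}\xspace}
\newcommand{\PPAD}{\textup{\textsf{PPAD}}\xspace}
\newcommand{\pcircuit}{\textup{\textsc{Pure-Circuit}}\xspace}
\newcommand{\tucker}{\textup{\textsc{High-D-Tucker}}\xspace}
\newcommand{\eol}{\textup{\textsc{End-of-Line}}\xspace}
\newcommand{\NOT}{\textup{\textsf{NOT}}\xspace}
\newcommand{\AND}{\textup{\textsf{AND}}\xspace}
\newcommand{\PURE}{\textup{\textsf{PURIFY}}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
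\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{Tight \PPA-Hardness for Approximate Ham Sandwich Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hyperplane is an $\eps$-cut of $n$ finite point sets in $\R^n$ if each of its two closed halfspaces contains at least a $(1-\eps)/2$ fraction of every set. Finding an $\eps$-cut was known to be \PPA-complete for $\eps<1/5$. We determine where \PPA-completeness ends: the problem is \PPA-complete for every $\eps<1/3$, and it lies in \PPAD for every $\eps\ge 1/3$. So the constant $1/3$ is optimal unless $\PPA=\PPAD$. Hardness holds for sets of three points with coordinates in $\{-1,0,1\}$, and also for points in general position with polynomially bounded integer coordinates. This answers a question of Filos-Ratsikas and Goldberg about inputs written in unary. The upper bound also places necklace splitting and consensus halving in \PPAD for every $\eps>1/3$.
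\end{abstract}

\section{Introduction}

The ham sandwich theorem~\cite{ST42} says that any $n$ masses in $\R^n$ can be bisected by a single hyperplane. It is a basic tool in discrete geometry and in fair division. For example, placing the beads of a necklace on the moment curve shows that two thieves can share beads of $n$ colours equally using $n$ cuts.

In the computational version the masses are finite point sets and the dimension is part of the input. A hyperplane is an \emph{$\eps$-cut} if each of its closed halfspaces contains at least a $(1-\eps)/2$ fraction of every set. Thus a $0$-cut is a ham sandwich cut, and every hyperplane is a $1$-cut.

\paragraph{The complexity of finding cuts.}
Papadimitriou~\cite{Pap94} raised the complexity of this problem when he introduced the classes \PPA and \PPAD. The first captures parity arguments in undirected graphs. The second is the subclass in which the graphs are directed, and it is strictly smaller relative to an oracle~\cite{BCEIP98}. Filos-Ratsikas and Goldberg~\cite{FG19} proved that finding a $0$-cut is \PPA-complete. Deligkas, Fearnley, Hollender, and Melissourgos~\cite{DFHM22a} extended this to every $\eps<1/5$, which to our knowledge is the best bound so far.

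Both proofs pass through consensus halving and necklace splitting, and they leave two questions open. The first is how far \PPA-completeness extends, since no known result ruled out that it holds for every $\eps<1$. The second arises because the moment curve produces exponentially large coordinates. Filos-Ratsikas and Goldberg~\cite{FG19} asked whether the problem stays \PPA-complete when the coordinates are written in unary.

\paragraph{Our Contribution.}
We answer both questions. For the first, we prove matching upper and lower bounds:
\begin{itemize}
\item finding a $1/3$-cut is in \PPAD (Theorem~\ref{thm:ppad});
\item for every $\eps<1/3$, finding an $\eps$-cut is \PPA-complete (Theorem~\ref{thm:hard}).
\end{itemize}
For the second, the lower bound holds when each set has three points and all coordinates lie in $\{-1,0,1\}$. It survives inverse-polynomial perturbations, so it also holds for unary inputs in general position. For sets of three points, and more generally for planar sets, a $1/3$-cut can be found in polynomial time. On these instances $1/3$ is therefore also the threshold for tractability. On general instances we do not determine whether a $1/3$-cut can be found in polynomial time.

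There is a finer version of the dichotomy. Suppose that each set has $m$ points, and that we ask for at least $k\le\lceil m/2\rceil$ of them in each closed halfspace. This problem is \PPA-complete if $k>\lceil m/3\rceil$, and it is in \PPAD otherwise (Theorem~\ref{thm:dichotomy}).

The lower bound resembles the approach that Deligkas et al.~\cite{DFHM23} took to obtain tight bounds for graphical games. They simulate the \NOT, \AND, and \PURE gates of the \pcircuit problem~\cite{DFHM22b} by threshold votes among several players, and the votes keep working until the error reaches the level of the trivial algorithm. Here a set of three points acts as a majority vote among three linear forms, and it keeps working until the error reaches $1/3$. Since \pcircuit lies in \PPAD, we cannot reduce from it directly. We use its gates to evaluate many copies of a Tucker labelling instead.

The upper bound gives the hyperplane complex coefficients. This replaces the antipodal symmetry by a rotational one, which allows the paths of the existence proof to be directed. The constant $1/3$ enters only through the fact that three subsets, each with more than two thirds of the points, must intersect.

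\paragraph{Further Related Work.}
Lo, Matou\v{s}ek, and Steiger~\cite{LMS94} gave fast algorithms for ham sandwich cuts in fixed dimension, and Brandenburg, De Loera, and Meroni~\cite{BDM26} recently studied algorithms for polytopal measures. Alon and Graur~\cite{AG21} gave efficient algorithms for necklace splitting with additional cuts.

Several of our ingredients come from earlier work. Averaging over copies of a circuit, so that a few failed copies do no harm, goes back to~\cite{DGP09,CDT09}. Running each copy relative to its own reference sign was developed for consensus halving~\cite{FG19,FHSZ20,DFHM22a}. The topology behind the upper bound is the codimension-two case of the center transversal theorem~\cite{ZV90,Dol92}, whose complex analogues were studied by Sadovek and Sober\'on~\cite{SS24}. It can be proved by the classical cup product argument on complex projective space. We turn that argument into a path-following proof, in the spirit of Freund and Todd's proof of Tucker's lemma~\cite{FT81}.

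\section{Preliminaries}

Let $[n]:=\{1,\dots,n\}$. We write $\ve_i$ for the $i$-th unit vector, and we set $\ve_{-i}:=-\ve_i$. The median of three numbers is $\med(a,b,c)$. For real or complex vectors, $\ip{w}{p}:=\sum_j w_jp_j$.

\subsection{Ham Sandwich Cuts}

An instance consists of nonempty finite sets $P_1,\dots,P_n\subset\mathbb{Q}^d$ with $d\ge n$. Unless we say otherwise, $d=n$. A hyperplane $\{p:\ip{w}{p}+b=0\}$, with rational $w\neq 0$ and $b$, is an \emph{$\eps$-cut} if each of its closed halfspaces contains at least $\frac{1-\eps}{2}|P_i|$ points of $P_i$, for every $i$. Other definitions assign the points on the hyperplane to one of the two sides. This makes no difference to our lower bound, which also holds for sets of six points in general position.

\begin{theorem}[\cite{Pap94}; see also \cite{ABB20,FG19}]\label{thm:inppa}
Finding a $0$-cut is in \PPA, and hence so is finding an $\eps$-cut for any $\eps\ge0$.
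\end{theorem}

\subsection{The \eol and \tucker Problems}

In \eol we are given a directed graph with in-degrees and out-degrees at most one, described by successor and predecessor circuits, together with one source. The task is to find a sink or another source. The class \PPAD consists of the total search problems that reduce to \eol.

For $z\in[8]^N$, let $\bar z$ be the point with $\bar z_l=9-z_l$. We say that $z$ is on the \emph{boundary} if some $z_l\in\{1,8\}$. An instance of \tucker is a Boolean circuit that computes a labelling $\lambda:[8]^N\to\{\pm1,\dots,\pm N\}$ with $\lambda(\bar z)=-\lambda(z)$ on the boundary. A solution is a pair $z,z'$ with $\|z-z'\|_\infty\le1$ and $\lambda(z)=-\lambda(z')$.

\begin{theorem}[\cite{FG19,FHSZ20}]\label{thm:tucker}
\tucker is \PPA-complete.
\end{theorem}

\subsection{The Gates of \pcircuit}

The wires of \pcircuit~\cite{DFHM22b} carry values in $\{0,1,\bot\}$, of which $0$ and $1$ are called \emph{pure}. We need only the following properties of its gates.
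\begin{itemize}
\item On pure inputs, \NOT and \AND compute the usual Boolean functions.
\item \PURE has one input and two outputs. At least one output is pure, and if the input is pure then both outputs equal it.
\end{itemize}
By induction on the height, a complete binary tree of \PURE gates has at most one leaf with value $\bot$, and all of its leaves equal the root if the root is pure.

\section{Cuts with Error One Third}

\paragraph{An easy upper bound.}
We start with a special case that includes our hard instances with three points per set.

\begin{theorem}\label{thm:planar}
If each $P_i$ lies in a two-dimensional affine subspace, then a $1/3$-cut can be found in polynomial time.
\end{theorem}
\begin{proof}
Every finite planar set has a centerpoint, that is, a point such that every closed halfplane containing it contains at least a third of the set. One can be computed in polynomial time~\cite{JM94}. Any hyperplane through centerpoints of $P_1,\dots,P_n$ is a $1/3$-cut.
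\end{proof}

\paragraph{The general upper bound.}
For full-dimensional sets, centerpoints only guarantee a $1/(n+1)$ fraction. We will instead reduce to \eol. We triangulate a parameter space for complex hyperplanes, multiplied by an interval, and we give each facet of the triangulation a weight in $\{-1,0,1\}$. The weights form a flow. One unit enters at a known place at one end of the interval, and it can cross the other end only at a $1/3$-cut.

By projecting and scaling, we may assume that $d=n$ and that all coordinates are integers. For a point $p$ let $\hat p:=(1,p)$, with coordinates indexed by $0,\dots,n$. Fix an integer $B\ge n+1$ that bounds the absolute values of all coordinates, and let
\[
\gamma:=\frac{1}{5\,(n+2)!\,B^{n+1}},\qquad q:=\frac{1000\,n^2B}{\gamma}.
\]
Then $q$ is an even integer with polynomially many bits. A vector $y\in\R^{n+1}$ is \emph{$\beta$-heavy} for $P_i$ if $\ip{y}{\hat p}\ge\beta$ for more than two thirds of the points $p\in P_i$.

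\begin{lemma}\label{lem:round}
Let $y$ be a rational vector with $y_j\ge1/(n+1)$ for some $j$. If neither $y$ nor $-y$ is $5\gamma$-heavy for any $P_i$, then a $1/3$-cut can be computed from $y$ in polynomial time.
\end{lemma}
\begin{proof}
Consider the following linear system in $y'$. We require $(n+1)y'_j\ge1$. For each input point $p$, we require $\ip{y'}{\hat p}\le0$ if $\ip{y}{\hat p}<5\gamma$, and we require $\ip{y'}{\hat p}\ge0$ if $\ip{y}{\hat p}>-5\gamma$. The vector $y$ violates each inequality by less than $5\gamma$.

Suppose that the system is infeasible. By Farkas' lemma and Cramer's rule, at most $n+2$ of the inequalities can be added, with nonnegative integer multipliers of size at most $(n+1)!B^{n+1}$, to give $0\le -h$ for a positive integer $h$. So every vector violates one of them by at least $1/((n+2)!B^{n+1})=5\gamma$, which is a contradiction.

We can therefore find a solution $y'$ by linear programming. In each set, at least a third of the points have $\ip{y'}{\hat p}\le0$ and at least a third have $\ip{y'}{\hat p}\ge0$. Since $y'\neq0$, this also implies $(y'_1,\dots,y'_n)\ne0$, so $y'$ describes a hyperplane.
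\end{proof}

\paragraph{The grid.}
Angles are elements of $\R/\Z$, and $E(\alpha):=\exp(2\pi\sqrt{-1}\,\alpha)$. We write $\{\alpha\}$ for the representative of $\alpha$ in $(-1/2,1/2]$. Let $C$ be the group of angles that are multiples of $1/q$. A \emph{grid point} is a triple
\[
x=(t,\theta,s)\in\{0,\tfrac1q,\dots,1\}^n\times C^n\times\{0,1\}.
\]
With the convention $t_0:=1$, we define $w(x)\in\mathbb{C}^{n+1}$ by
\[
w_j:=r_jE(\psi_j),\qquad r_j:=t_j\prod_{l>j}(1-t_l),\qquad \psi_j:=\sum_{l>j}\theta_l\qquad(j=0,\dots,n).
\]
Note that $\sum_jr_j=1$. Two grid points $x,x'$ are \emph{equivalent} if they have the same $s$ and $w(x')=E(\alpha)w(x)$ for some $\alpha\in C$.

We use Kuhn's triangulation~\cite{Kuh60}. A \emph{step} increases some $t_l$ or $\theta_l$ by $1/q$, or increases $s$ by one. A \emph{simplex} is a pair $(x_0,\sigma)$, where $x_0$ is a grid point with $s=0$ and all $t_l<1$, and $\sigma$ is an ordering of the $2n+1$ steps. Its \emph{vertices} $x_0,\dots,x_{2n+1}$ are obtained by taking the steps in this order. Its \emph{facet} $k$ is the sequence of vertices with $x_k$ omitted.

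A step in $t_l$ changes $r$ by at most $2/q$ in $\ell_1$ norm. So, for two vertices $x,x'$ of a simplex, the angles $\psi_j$ differ by at most $n/q$, and $\|w(x)-w(x')\|_1\le(2+2\pi)n/q$. Hence, for every input point $p$,
\begin{equation}\label{eq:close}
|\ip{w(x)}{\hat p}|\le B\qquad\text{and}\qquad|\ip{w(x)}{\hat p}-\ip{w(x')}{\hat p}|\le\gamma/100.
\end{equation}

\paragraph{Choosing angles.}
For each $i\in[n]$ and each grid point $x$ we choose an angle $g_i(x)\in C$, and we set $u_i(x):=E(-g_i(x))\,w(x)$. Let $f$ be the first index with $r_f>0$.
\begin{itemize}
\item If $s=0$, then $g_i(x):=\psi_i$ when $r_i>0$, and $g_i(x):=\psi_f$ otherwise.
\item If $s=1$, then $g_i(x):=\psi_f+\alpha_i$, where $\alpha_i$ is given by the next lemma.
\end{itemize}

\begin{lemma}\label{lem:angle}
There is a deterministic polynomial-time algorithm that takes $w^*:=E(-\psi_f)w(x)$ and $P_i$, and returns $\alpha_i\in C$ with the following property. If $\re(E(-\alpha)w^*)$ is $3\gamma$-heavy for $P_i$ for some angle $\alpha$, then $\re(E(-\alpha_i)w^*)$ is $\gamma$-heavy for $P_i$.
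\end{lemma}
\begin{proof}
The vector $w^*$ is given exactly, by the rational moduli and angles of its nonzero entries. For each $p\in P_i$, compute a complex number $z_p$ with rational parts that is within $\gamma/4$ of $\ip{w^*}{\hat p}$. The points $\zeta$ of the unit circle with $\re(\zeta z_p)\ge2\gamma$ form a closed proper arc, possibly empty, whose endpoints are given by quadratic equations.

If some point lies in more than two thirds of these arcs, then so does one of the endpoints, and we can test all endpoints exactly. If an endpoint $\zeta$ passes the test, return an $\alpha_i\in C$ with $|E(-\alpha_i)-\zeta|\le2\pi/q$. Otherwise return $0$. Under the hypothesis of the lemma some endpoint passes, and the points that it counts satisfy $\re(E(-\alpha_i)\ip{w^*}{\hat p})\ge2\gamma-\gamma/4-2\pi B/q\ge\gamma$.
\end{proof}

For both values of $s$, the vector $u_i(x)$ depends only on the equivalence class of $x$.

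\paragraph{Weights.}
Let $x,x',x''$ be vertices of a simplex, and let $j$ be the first index that maximizes $r_j(x)$. Then $r_j(x)\ge1/(n+1)$, and so $r_j(x')>0$. We define
\[
a_i(x,x'):=\big\{(\psi_j(x')-g_i(x'))-(\psi_j(x)-g_i(x))\big\}.
\]
This is the angle of $u_i(x')_j/u_i(x)_j$, so it depends only on the classes of $x$ and $x'$. Modulo one, it is within $n/q$ of $g_i(x)-g_i(x')$. Therefore
\begin{equation}\label{eq:cob}
a_i(x,x')+a_i(x',x'')-a_i(x,x'')
\end{equation}
is within $3n/q$ of an integer, which we call $c_i(x,x',x'')$. Since \eqref{eq:cob} lies in $(-3/2,3/2)$, we have $c_i\in\{-1,0,1\}$. For a facet $F=(v_0,\dots,v_{2n})$, we call $(v_{2i-2},v_{2i-1},v_{2i})$ its \emph{$i$-th triple}, and we set
\[
\omega(F):=\prod_{i=1}^nc_i(v_{2i-2},v_{2i-1},v_{2i}).
\]
If $F$ is facet $k$ of the simplex $(x_0,\sigma)$, then its \emph{weight} in that simplex is $(-1)^k\sgn(\sigma)\,\omega(F)$, where the sign of $\sigma$ is taken relative to a fixed ordering of the steps. Weights can be computed in polynomial time.

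\begin{lemma}\label{lem:weights}
The following properties hold.
\begin{enumerate}
\item[(a)] The weights of the facets of a simplex sum to zero.
\item[(b)] The value $\omega(F)$ depends only on the sequence of classes of the vertices of $F$. It is zero if two consecutive vertices are equivalent.
\item[(c)] If $g_i(x),g_i(x'),g_i(x'')$ lie in an arc of length less than $1/2-n/q$, then $c_i(x,x',x'')=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take four vertices of the simplex in order. The alternating sum of \eqref{eq:cob} over the four ways of omitting one vertex is zero. The same alternating sum of $c_i$ is an integer within $12n/q<1$ of this, so it is also zero. Thus each $c_i$ is a cocycle on the ordered simplex. The function $\omega$ is the cup product $c_1\smile\dots\smile c_n$, and a cup product of cocycles is a cocycle~\cite[Lemma 3.6]{Hat02}. This is exactly statement (a).

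For (b), the first claim is inherited from $a_i$. Two consecutive vertices lie in a common triple. If they are equivalent, then one term of \eqref{eq:cob} for that triple is zero and the other two cancel.

For (c), choose real representatives of the three angles in an interval of length less than $1/2-n/q$. Each $a_i$ in \eqref{eq:cob} is then within $n/q$ of the corresponding difference of representatives, as a real number. So \eqref{eq:cob} is within $3n/q$ of zero.
\end{proof}

\paragraph{Pairing the facets.}
A \emph{door} is a simplex together with one of its facets of nonzero weight. It is a \emph{bottom} door if $s=0$ on the whole facet, and a \emph{top} door if $s=1$ on the whole facet.

\begin{lemma}\label{lem:pair}
The doors that are neither top nor bottom can be split into pairs of opposite weight, in such a way that the partner of a door is computable in polynomial time.
\end{lemma}
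\begin{proof}
For $0<k<2n+1$, we pair facet $k$ of $(x_0,\sigma)$ with facet $k$ of the simplex obtained by swapping the $k$-th and $(k+1)$-th steps. The facet is the same and $\sgn(\sigma)$ changes.

Let $\sigma'$ be obtained from $\sigma$ by moving the first step to the end. Whenever $(x_1,\sigma')$ is a simplex, we pair its facet $2n+1$ with facet $0$ of $(x_0,\sigma)$. The facet is the same, $\sgn(\sigma')=\sgn(\sigma)$ because the number of steps is odd, and the factor $(-1)^k$ changes.

Every facet that is still unpaired, and is neither top nor bottom, has some $t_l$ constantly equal to $0$ or constantly equal to $1$. Its consecutive vertices differ by the $2n$ steps other than $t_l$. There are three cases.
\begin{itemize}
\item $t_l=1$. Then $r_j=0$ for all $j<l$, so the step $\theta_l$ does not change $w$. By Lemma~\ref{lem:weights}(b) the weight is zero.
\item $t_l=0$ and $l=n$. Then $r_n=0$, so the step $\theta_n$ multiplies $w$ by $E(1/q)$. Again the weight is zero.
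\item $t_l=0$ and $l<n$. Then $r_l=0$, so $w$ depends on $\theta_l$ and $\theta_{l+1}$ only through their sum. The facet is facet $2n+1$ of its simplex, and we pair it with facet $2n+1$ of the simplex obtained by exchanging the steps $\theta_l$ and $\theta_{l+1}$ in $\sigma$. This preserves the sequence of classes and changes $\sgn(\sigma)$.\qedhere
\end{itemize}
\end{proof}

The next two lemmas describe the unpaired doors.

\begin{lemma}\label{lem:bottom}
There is exactly one bottom door, and it can be written down in polynomial time.
\end{lemma}
\begin{proof}
A facet $(v_0,\dots,v_{2n})$ with $s=0$ belongs to a unique simplex, and it is determined by $v_0$ and an ordering of the steps $t_l$ and $\theta_l$. Suppose that its weight is nonzero.

If $r_i>0$ on all of the $i$-th triple, then $g_i=\psi_i$ there, and $c_i=0$ by Lemma~\ref{lem:weights}(c). So $r_i=0$ at some vertex of the $i$-th triple. We claim that $t_i(v_{2i-2})=0$ for all $i$, and hence that $t_i(v_0)=0$ and $t_i\le1/q$ on the whole facet. This follows by downward induction on $i$. Indeed, if $t_l\le1/q$ for all $l>i$, then $r_i=0$ means $t_i=0$, and $t_i$ does not decrease along the facet.

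It follows that $r_0>1/2$ at every vertex, so both $f$ and the index $j$ in the definition of $a_i$ are $0$. Thus $a_i(x,x')=\{\chi_i(x')-\chi_i(x)\}$, where
\[
\chi_i:=\psi_0-g_i=\begin{cases}0&\text{if }t_i=0,\\ \theta_1+\dots+\theta_i&\text{if }t_i>0.\end{cases}
\]
If $\chi_i$ takes the same value at two consecutive vertices of the $i$-th triple, then $c_i=0$. So step number $2i-1$ is $t_i$, and step number $2i$ is $\theta_l$ for some $l\le i$. Each step occurs once, so the ordering is $t_1,\theta_1,\dots,t_n,\theta_n$.

For this ordering and $t(v_0)=0$, the values of $\chi_i$ on the $i$-th triple are $0$, $\beta_i$, and $\beta_i+1/q$, where $\beta_i:=\theta_1(v_0)+\dots+\theta_i(v_0)$. Hence $c_i=\{\beta_i\}+1/q-\{\beta_i+1/q\}$, which is $1$ if $\beta_i=1/2$ and $0$ otherwise. So the weight is nonzero exactly when $\theta(v_0)=(1/2,0,\dots,0)$.
\end{proof}

\begin{lemma}\label{lem:top}
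Given a top door, a $1/3$-cut can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $v_0$ be the first vertex of the facet. Choose $j$ with $r_j(v_0)\ge1/(n+1)$, and let $y:=\re(E(-\psi_j(v_0))w(v_0))$, so that $y_j=r_j(v_0)$. We show that neither $y$ nor $-y$ is $4\gamma$-heavy for any set. Lemma~\ref{lem:round} then applies to a close enough rational approximation of $y$ with the same $j$-th entry.

Suppose that $y$ or $-y$ is $4\gamma$-heavy for $P_i$. By \eqref{eq:close}, the hypothesis of Lemma~\ref{lem:angle} holds at each vertex $x$ of the $i$-th triple, so $\re u_i(x)$ is $\gamma$-heavy for $P_i$. This gives three subsets of $P_i$, each with more than two thirds of the points, and so they share a point $p$. Let $z:=\ip{w(v_0)}{\hat p}$. By \eqref{eq:close} again, $|z|\le B$ and
\[
\re\big(E(-g_i(x))\,z\big)\ge\gamma/2\qquad\text{for all three vertices }x.
\]
So each of the three angles $g_i(x)$ is within $1/4-\gamma/(4\pi B)$ of the angle of $z$. They lie in an arc of length at most $1/2-\gamma/(2\pi B)<1/2-n/q$, and Lemma~\ref{lem:weights}(c) gives $c_i=0$. This contradicts the fact that a door has nonzero weight.
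\end{proof}

\paragraph{The containment result.}
We build a directed graph whose nodes are the doors. By Lemma~\ref{lem:weights}(a), each simplex has equally many doors of weight $-1$ and $+1$. For each $h$, we add an edge from its $h$-th door of weight $-1$ to its $h$-th door of weight $+1$. For each pair in Lemma~\ref{lem:pair}, we add an edge from the door of weight $+1$ to the door of weight $-1$.

Every paired door now has one incoming and one outgoing edge, and every top or bottom door has exactly one edge. Doors have polynomial-length descriptions, and their neighbours can be computed in polynomial time. Strings that do not describe doors are treated as isolated nodes. After reversing all edges if necessary, the door of Lemma~\ref{lem:bottom} is a known source. Every other source or sink is a top door, which yields a cut by Lemma~\ref{lem:top}.

\begin{theorem}\label{thm:ppad}
Finding a $1/3$-cut is in \PPAD.
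\end{theorem}

The theorem also applies to the two problems from which the earlier lower bounds were derived. In $\eps$-necklace splitting we are given a row of beads with an even number of beads in each of $n$ colours. In $\eps$-consensus halving we are given $n$ probability measures on $[0,1]$ with explicit piecewise constant densities. In both, we must make at most $n$ cuts and distribute the pieces to two sides, so that each side gets at least a $(1-\eps)/2$ fraction of every colour or measure.

\begin{corollary}\label{cor:necklace}
$\eps$-necklace splitting is in \PPAD for every $\eps\ge1/3$, and $\eps$-consensus halving is in \PPAD for every constant $\eps>1/3$.
\end{corollary}
\begin{proof}
Map each position $\tau$ to $(\tau,\tau^2,\dots,\tau^n)$. For $n$ finite sets of positions, a $1/3$-cut is then a nonzero polynomial of degree at most $n$ that is nonnegative on at least a third of each set, and nonpositive on at least a third of each set.

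For a necklace, assign each bead to a side according to the sign of the polynomial. Distribute the beads at its roots so that each side gets at least $\lceil m/3\rceil$ beads of each colour with $m$ beads, which is possible because $2\lceil m/3\rceil\le m$. A nonzero polynomial of degree at most $n$ cannot alternate weakly in sign on $n+2$ points, so this uses at most $n$ cuts.

For measures, split $[0,1]$ into $m$ intervals of mass $1/m$ for each measure, and use their midpoints as the corresponding set. Cut at the roots of the polynomial and assign the pieces by sign. At most $n$ of the $m$ intervals have a root in their interior, so each side gets mass at least $1/3-n/m$. It suffices to take $m\ge4n/(\eps-1/3)$ and to round the roots to nearby rationals.
\end{proof}

\section{Cuts with Error Below One Third}

\paragraph{The lower bound.}
We reduce from \tucker. If a set has three points and $\eps<1/3$, then an $\eps$-cut has two of them in each closed halfspace. In other words, the median of the three values $\ip{w}{p}+b$ is exactly zero. We treat the coordinates of $w$ as wires, and we use such sets as gates.

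A \emph{median circuit} has real input variables, followed by a sequence of gates, each of which defines a new variable $y$. A \emph{literal} is $0$, an earlier variable, or the negation of an earlier variable. There are two types of gate.
\begin{itemize}
\item A \emph{median gate} sets $y=\med(a,a',a'')$ for three distinct literals.
\item An \emph{addition gate} sets $y=a+a'$ for two literals that do not use the same variable.
\end{itemize}
The restrictions on the literals are harmless. A median with a repeated literal equals that literal, and a variable can be copied by adding $0$ to it. The \emph{additive depth} is the largest number of addition gates on a directed path. Multiplying all inputs by a real number, of either sign, multiplies every variable by that number.

Given a labelling $\lambda$ on $[8]^N$, we define $\Lambda$ on $[8]^{N+1}$ by
\[
\Lambda(z,h):=\lambda(z)\ \text{ if }h\ge5,\qquad\Lambda(z,h):=-\lambda(\bar z)\ \text{ if }h\le4.
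\]
Then $\Lambda(\bar\zeta)=-\Lambda(\zeta)$ for every $\zeta\in[8]^{N+1}$. A \emph{complementary pair} is a pair of boundary points $(z,h),(z',h')$ of $[8]^{N+1}$ that are at $\ell_\infty$ distance at most one and have opposite labels. It yields a solution for $\lambda$. If $h,h'\ge5$, we take $z,z'$, and if $h,h'\le4$, we take $\bar z,\bar z'$. Otherwise $\{h,h'\}=\{4,5\}$, so $z$ and $z'$ are on the boundary of $[8]^N$. The two labels are then $\lambda(z)$ and $\lambda(z')$, and we take $z,z'$.

We will build a median circuit with input $x\in\R^{N+1}$ and output $\Phi(x)\in\R^N$, such that $\Phi(x)$ is small only if $x$ reveals a complementary pair. Median circuits have no nonzero constants, so the circuit consists of $N+1$ \emph{frames}, and frame $j$ uses $t:=x_j$ in place of the constant one. When $t\neq0$, a literal $u$ in this frame encodes a value as follows:
\begin{itemize}
\item if $u=t$, then it encodes $1$;
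\item if $u=-t$, then it encodes $0$;
\item otherwise, it encodes $\bot$.
\end{itemize}
To verify a gadget we may divide all variables by $t$, and so assume that $t=1$.

\paragraph{\NOT gates.}
On input $u$, the output is the literal $-u$.

\paragraph{\AND gates.}
On inputs $u$ and $v$, the output is $\med(u,v,-t)$. For pure inputs this is the majority of the two bits and a zero, which is their conjunction. So any Boolean circuit can be simulated on pure inputs without using addition gates.

\paragraph{\PURE gates.}
On input $u$, the two outputs are
\[
\med(-t,\,t,\,2u-t)\qquad\text{and}\qquad\med(-t,\,t,\,2u+t).
\]
Let $t=1$. If $u=\pm1$, then both outputs equal $u$. If $u\le0$, then the first output is $-1$, and if $u\ge0$, then the second output is $1$. So one output is always pure.

\paragraph{Reading the input.}
The seven thresholds $a/4$, for $a\in\{-3,\dots,3\}$, divide $\R$ into closed intervals $I_1,\dots,I_8$, numbered from left to right. The \emph{cell} of $z\in[8]^{N+1}$ is $\prod_lI_{z_l}$. The cell of $\bar z$ is the negation of the cell of $z$.

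Let $K$ be the smallest power of two that exceeds $(N+1)^2$. In each frame, for each $l\in[N+1]$ and each $a$, we compute
\[
b_{l,a}:=\med(-t,\,t,\,16x_l-4at),
\]
and we feed it into a complete binary tree of \PURE gates with $K$ leaves. The frame contains $K$ \emph{copies} of a Boolean circuit, and the $c$-th copy reads the $c$-th leaf of every tree. This circuit sets $z_l$ to one plus the number of ones among its seven bits for coordinate $l$. For each $i\in[N]$ it outputs bits $o_i^+$ and $o_i^-$, which indicate whether $\Lambda(z)=i$ and whether $\Lambda(z)=-i$. A copy is \emph{good} if all of its inputs are pure.

\begin{lemma}\label{lem:read}
In a frame with $t\ne0$, all but at most $N+1$ copies are good. The point $z$ computed by a good copy is on the boundary, and its cell is at $\ell_\infty$ distance less than $1/16$ from $x/t$.
\end{lemma}
\begin{proof}
Let $\xi:=x/t$. The variable $b_{l,a}$ encodes $1$ if $\xi_l\ge a/4+1/16$, and it encodes $0$ if $\xi_l\le a/4-1/16$. So for each $l$ at most one $b_{l,a}$ encodes $\bot$, and at most one leaf of its tree encodes $\bot$. This proves the first claim.

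Consider a good copy. If all seven $b_{l,a}$ are pure, then $\xi_l\in I_{z_l}$. Otherwise $\xi_l$ is at distance less than $1/16$ from a threshold, and $I_{z_l}$ is one of the two intervals that meet there. Finally, in frame $j$ we have $\xi_j=1$, and so $z_j=8$.
\end{proof}

\paragraph{Combining the copies.}
A frame should only have a say if $|t|$ is close to $\|x\|_\infty$. In each frame we start with $\mu:=t$. For each of the $2(N+1)$ expressions $L=17t\pm16x_l$ in turn, we replace $\mu$ by $\med(\mu,L,0)$. If $t=0$, then $\mu$ stays zero. If $t=1$, each replacement turns $\mu\ge0$ into $\max(0,\min(\mu,L))$. So for $t\ne0$ the final value is
\begin{equation}\label{eq:mu}
\mu=t\cdot\max\Big(0,\ \min\big(1,\ 17-16\|x\|_\infty/|t|\big)\Big).
\end{equation}
The \emph{vote} of a copy is the vector in $\R^N$ whose $i$-th entry is $\med(o_i^+-o_i^-,\mu,-\mu)$. The output $\Phi(x)$ is the sum of the votes of all copies in all frames, computed by balanced trees of addition gates.

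Let $S$ be the number of gates of this circuit, and let $D$ be its additive depth. Then $S$ is polynomial in the size of the instance. The \PURE trees and the final sums have depth $O(\log N)$, and the rest of the circuit puts only $O(1)$ addition gates on any path. So $2^D$ is polynomial in $N$.

\begin{lemma}\label{lem:phi}
Given a rational $x$ with $\|\Phi(x)\|_1<\|x\|_\infty$, a complementary pair can be found in polynomial time.
\end{lemma}
\begin{proof}
Call a frame \emph{active} if $\mu\ne0$. Votes in the other frames are zero. For a good copy in an active frame, let $\zeta:=z$ if $t>0$, and $\zeta:=\bar z$ if $t<0$. We have $o^+-o^-=2t\,\ve_{\Lambda(z)}$ and $|\mu|\le|t|$, so the vote of this copy is
\[
\sgn(t)\,|\mu|\,\ve_{\Lambda(z)}=|\mu|\,\ve_{\Lambda(\zeta)}.
\]

By Lemma~\ref{lem:read}, $\zeta$ is on the boundary, and its cell is at distance less than $1/16$ from $x/|t|$. By \eqref{eq:mu} we have $1\le\|x\|_\infty/|t|<17/16$, so $x/|t|$ is at distance less than $1/16$ from $x/\|x\|_\infty$. Hence the cells of any two such points $\zeta$, from the same frame or from different frames, are at distance less than $1/4$. This means that the points differ by at most one in each coordinate.

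We can list these points in polynomial time, so it remains to show that two of them have opposite labels. If not, the votes of the good copies do not cancel in any coordinate. An active frame has at least $K-(N+1)$ good copies. It has at most $N+1$ other copies, and their votes each have $\ell_1$ norm at most $N|\mu|$. Therefore
\[
\|\Phi(x)\|_1\ \ge\ \sum_{\text{frames}}|\mu|\,\big(K-(N+1)-N(N+1)\big)\ \ge\ \sum_{\text{frames}}|\mu|.
\]
A frame with $|t|=\|x\|_\infty$ has $|\mu|=\|x\|_\infty$, which contradicts the hypothesis.
\end{proof}

\paragraph{The point sets.}
The circuit has $n:=S+N+1$ variables, and we give $\R^n$ one coordinate for each. We identify each literal with the corresponding vector $0$ or $\pm\ve_v$. For a vector $v$ with at most three nonzero entries, let $T(v):=\{v-\ve_l,\ v,\ v+\ve_l\}$, where $l$ is any coordinate with $v_l=0$. The median of an affine function on $T(v)$ is its value at $v$. The instance consists of the following $n$ sets.
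\begin{itemize}
\item For each gate $y=\med(a,a',a'')$, the set $\{\ve_y-a,\ \ve_y-a',\ \ve_y-a''\}$.
\item For each gate $y=a+a'$, the set $T(\ve_y-a-a')$.
\item For each of the $N$ output variables $y$, the set $T(\ve_y)$.
\item The set $T(0)$.
\end{itemize}
Each set has three points, and all coordinates lie in $\{-1,0,1\}$. We prove correctness in a form that allows the points to be perturbed. Let $\eta:=1/(16NS4^D)$, which is inverse-polynomial.

\begin{lemma}\label{lem:robust}
Replace each point $p$ of each set by a cluster of points at $\ell_1$ distance at most $\eta$ from $p$. Suppose that we are given a hyperplane whose closed halfspaces each meet at least two of the three clusters of every set. Then a complementary pair can be found in polynomial time.
\end{lemma}
\begin{proof}
Write the hyperplane as $\ip{w}{p}+b=0$ with $\|w\|_\infty=1$. In each original set, two of the values $\ip{w}{p}+b$ are at least $-\eta$ and two are at most $\eta$, so their median lies in $[-\eta,\eta]$. The set $T(0)$ gives $|b|\le\eta$. So if we view $w$ as an assignment to the variables, then every gate equation holds up to an error of $2\eta$, and every output has absolute value at most $2\eta$.

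Let $x$ be the input part of $w$, and let $\tilde w$ be the exact evaluation of the circuit on $x$. A median gate does not increase the largest error among its arguments, and an addition gate at most doubles it. By induction, if the $k$-th gate has additive depth $h$, then $w$ and $\tilde w$ differ there by at most $2\eta k2^h$. Hence
\[
\|w-\tilde w\|_\infty\le\rho:=2\eta S2^D=\frac{1}{8N2^D}.
\]
The same induction gives $\|\tilde w\|_\infty\le2^D\|x\|_\infty$. Since $\|\tilde w\|_\infty\ge1-\rho\ge1/2$, we get $\|x\|_\infty\ge2^{-D-1}$. On the other hand,
\[
\|\Phi(x)\|_1\le N(2\eta+\rho)\le2N\rho=2^{-D-2}.
\]
So Lemma~\ref{lem:phi} applies.
\end{proof}

\paragraph{The hardness result.}
For $\eps<1/3$, an $\eps$-cut of the unperturbed instance satisfies the hypothesis of Lemma~\ref{lem:robust}. Together with Theorems~\ref{thm:inppa} and~\ref{thm:tucker}, this gives the following.

\begin{theorem}\label{thm:hard}
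For every $\eps\in[0,1/3)$, finding an $\eps$-cut is \PPA-complete, even if every set has three points and all coordinates lie in $\{-1,0,1\}$.
\end{theorem}

The freedom to perturb the points lets us remove all degeneracies and treat every set size.

\begin{theorem}\label{thm:dichotomy}
Fix integers $m$ and $k$ with $1\le k\le\lceil m/2\rceil$. Given $n$ sets of $m$ points in $\R^n$, consider the problem of finding a hyperplane with at least $k$ points of every set in each closed halfspace.
\begin{itemize}
\item If $k\le\lceil m/3\rceil$, then the problem is in \PPAD.
\item If $k>\lceil m/3\rceil$, then the problem is \PPA-complete, even if the coordinates are integers written in unary and no $n+1$ of the points lie on a hyperplane.
\end{itemize}
\end{theorem}
\begin{proof}
The first claim follows from Theorem~\ref{thm:ppad}. For the second, note that $m\ge3$, and that membership follows from Theorem~\ref{thm:inppa}. In our instance, repeat each point $\lfloor m/3\rfloor$ or $\lceil m/3\rceil$ times, so that every set has $m$ points. Any $k$ of them come from at least two clusters.

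To reach general position we use the moment curve modulo a prime, an idea of Erd\H{o}s (see~\cite{Rot51}). Choose a prime $Q$ with $nm\le Q\le2nm$, and let $M:=n/\eta$. Number the points by $a=1,\dots,nm$, and replace the $a$-th point $p$ by
\[
MQ\,p+(a\bmod Q,\ a^2\bmod Q,\ \dots,\ a^n\bmod Q).
\]
The coordinates are polynomially bounded integers. For any $n+1$ points, the determinant that tests affine independence is a nonzero Vandermonde determinant modulo $Q$. After scaling by $1/(MQ)$, each point is within $\ell_1$ distance $n/M=\eta$ of its original position, so Lemma~\ref{lem:robust} applies.
\end{proof}

The lower bound of~\cite{DFHM22a} for $\eps<1/5$ also holds with $n^{1-\delta}$ extra dimensions. The same is true for every $\eps<1/3$.

\begin{corollary}
For every constant $\delta\in(0,1)$, Theorem~\ref{thm:hard} also holds for $n$ sets in dimension $d\ge n+n^{1-\delta}$.
\end{corollary}
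\begin{proof}
Let $R:=\lceil(2(S+N+1))^{1/\delta}\rceil$. Consider the median circuit with inputs $x_1,\dots,x_{N+R}$ that sets $y^0:=(x_1,\dots,x_N)$, computes $y^k:=\Phi(y^{k-1},x_{N+k})$ for $k\in[R]$, and outputs $y^R$. Build the point sets as above. There are $n=RS+N+1$ sets in dimension $d=n+R-1$, and $n^{1-\delta}\le R^{1-\delta}(S+N+1)\le R/2\le R-1$.

An $\eps$-cut gives an exact evaluation of this circuit with a nonzero input and $y^R=0$. Take the largest $k$ for which $(y^{k-1},x_{N+k})\ne0$. Then $y^k=0$, so Lemma~\ref{lem:phi} applies to this vector.
\end{proof}

\section{Conclusions}

Finding an approximate ham sandwich cut is \PPA-complete for $\eps<1/3$, even for unary inputs in general position, and it is in \PPAD for $\eps\ge1/3$. Unless the two classes coincide, no reduction can extend \PPA-hardness beyond $1/3$ for ham sandwich cuts, for necklace splitting, or for consensus halving.

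Our results leave two questions open.
\begin{itemize}
\item Is finding a $1/3$-cut \PPAD-hard, or can it be done in polynomial time? A concrete test case is exact bisection of sets of four points. By Theorem~\ref{thm:dichotomy} this is in \PPAD, while exact bisection is \PPA-complete for sets of three points and for sets of any fixed size $m\ge5$.
\item Where does \PPA-completeness end for consensus halving and necklace splitting? If $\PPA\ne\PPAD$, then by~\cite{DFHM22a} and Corollary~\ref{cor:necklace} the threshold lies in $[1/5,1/3]$. Our gadgets use linear relations among the points that are not available on the moment curve, so they do not close this gap.
\end{itemize}

\end{document}
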